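# A short proof that Rauzy induction restores symmetry in order three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skripchenko proved that at most three generalized iterations of one-sided Rauzy induction turn a generic special symmetric interval identification system of order three into another such system or into a system with a hole. We replace her analysis of eight cases by a one-parameter recursion, which gives a single formula for the new system. In a separate section we consider the narrower process that transmits only intervals touching the end of the support. It also returns to symmetry or produces a hole, but it can need arbitrarily many generalized iterations.

## 1. Definitions and results

Interval identification systems were introduced by Dynnikov and Wiest [3]. Dynnikov [2] applied them and their Rauzy induction to Novikov's problem on plane sections of triply periodic surfaces. We use the definitions of Skripchenko [4]. All references to that paper are to its arXiv text.

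A *system of order three* consists of a support interval $[0,B]$ and three pairs of closed subintervals. The two intervals of a pair have equal length and are identified by a translation. The system has a *hole* if the six intervals do not cover the support.

The *right Rauzy induction* consists of admissible transmissions followed by reductions [4, Definitions 5 and 6].

* **Admissible transmission.** Let $J$ be an interval ending at $B$, with partner $J-t$. An interval $I\subset J$ of another pair is replaced by $I-t$.
* **Reduction.** Suppose that $J$ is the only interval ending at $B$, and that its interior contains an endpoint of another interval. Let $r$ be the rightmost such endpoint. Then $J$, its partner and the support are all shortened from the right by $B-r$. We say that the reduction *cuts at $r$* and *reduces* the pair of $J$.

The induction stops when a hole appears. A *generalized iteration* is a block of consecutive moves in which only one pair is reduced. The left induction is the mirror image of the right one.

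When exactly two intervals end at $B$, a *step* will mean the transmission of the shorter along the longer, followed by a reduction.

The *special symmetric balanced* systems are the systems $S(a,b,c,u)$ of the form

$$
[0,a]\leftrightarrow[b+c,B],\qquad [0,b]\leftrightarrow[a+c,B],\qquad [u,u+c]\leftrightarrow[v,v+c], \tag{1}
$$

where $B=a+b+c$, $v=a+b-u$ and $a,b,c,u,v>0$. We call these the $a$-pair, the $b$-pair and the $c$-pair, and keep the names when the lengths change.

As in [4], the system is assumed throughout to be *generic*: $a,b,c,u$ are linearly independent over $\mathbb Q$. Exchanging $a$ with $b$, or $u$ with $v$, does not change the system. We may therefore assume

$$a>b,\qquad d:=v-u>0.$$

**Theorem 1.** *Let $S=S(a,b,c,u)$ have no hole. At most three generalized iterations of a one-sided Rauzy induction turn $S$ into a new special symmetric balanced system or into a system with a hole.*

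*More precisely, let $k\ge0$ be the least integer such that $c':=c-kd<a-u$. Unless a hole appears earlier, at most one preliminary admissible transmission followed by at most $k+2$ steps gives*

$$S(a-b-c',\,b,\,c',\,u). \tag{2}$$

### Previous work

The first assertion is Theorem 1 of [4], and the proof given there is the only one I know. It distinguishes eight cases according to the order of the endpoints, and subdivides the last two. It follows the centres of the three pairs through sequences of moves governed by four integer parameters, and records the outcomes in several lists of matrices.

For the degenerate family $u=0$, Avila, Hubert and Skripchenko [1, §3.1] transmit both shorter intervals before reducing, which preserves that family at once.

### What is new

Section 2 proves Theorem 1 from the definitions alone, with two simplifications.

* Cases 1–6 of [4] make up the range $u<b+c$. We use the same moves there, but observe that all intermediate systems belong to a single one-parameter family. One computation then covers all six cases, without ordering the endpoints or following the centres.
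* Cases 7–8, the longest part of the original proof, make up the range $u>b+c$. Here two transmissions and one reduction suffice, in the manner of [1].

Formula (2) holds in both ranges and replaces the lists of matrices.

The preliminary transmission moves an interval that does not itself end at $B$. Definition 5 of [4] allows this, and the proof in [4] also does it, in Case 7. However, the informal descriptions in [4] and [5, §2] suggest the narrower process consisting of steps only. For that process the bound three is false, and we prove the following instead.

**Theorem 2.** *Suppose that only steps are allowed.*

1. *From every generic $S(a,b,c,u)$ without a hole, finitely many steps lead to a new special symmetric balanced system or to a system with a hole.*
2. *The number of generalized iterations needed is not bounded independently of $S$.*

So no proof of the bound three can avoid transmissions of the kind used here and in [4]. Theorem 2 is a complement and is not used in the proof of Theorem 1.

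## 2. Proof of Theorem 1

The reflection $x\mapsto B-x$ preserves $S$, so it is enough to treat the right induction. We first check that the reductions are defined.

**Lemma.** *Suppose that a system obtained from $S$ by the induction has no hole, and that only one interval $[p,B]$ ends at the right end $B$ of its support. Then the reduction is defined, and it cuts at the largest right endpoint $r$ of the other five intervals.*

*Proof.* We must show that $r>p$. The partner of $[p,B]$ ends before $B$, so $p>0$. The points just to the left of $p$ are covered, so $r\ge p$.

Call an integer combination of $a,b,c,u$ even or odd according to the sum of the coefficients of $a,b,c$. This is well defined by genericity. In (1), left endpoints are even and right endpoints are odd. Every move shifts endpoints by a difference of two right endpoints, so this remains true. Hence $r\ne p$. ∎

In $S$, the transmission of $[a+c,B]$ along the $a$-pair takes it to $[a-b,a]$. The largest right endpoint below $B$ is then $\max(a,v+c)$. Note that $v+c<a$ is equivalent to $u>b+c$.

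**Suppose $u>b+c$.** Then $[v,v+c]\subset[b+c,B]$. First transmit this interval along the $a$-pair to $[v-b-c,v-b]$, and then make a step. The reduction cuts at $a$ and leaves $S(a-b-c,b,c,u)$. This is one generalized iteration. It agrees with (2), since $u+c<v+c<a$ gives $k=0$.

**Suppose $u<b+c$.** For $\gamma>0$ with $v+\gamma>a$, let $T(\gamma)$ be the system with support $[0,v+\gamma]$ and pairs

$$
[0,a-u]\leftrightarrow[b+\gamma,v+\gamma],\qquad
[0,b]\leftrightarrow[a-b,a],\qquad
[u,u+\gamma]\leftrightarrow[v,v+\gamma].
$$

The first step from $S$ reduces the $a$-pair, cuts at $v+c$, and gives $T(c)$.

Exactly two intervals of $T(\gamma)$ reach the right end: an $a$-interval of length $a-u$ and a $c$-interval of length $\gamma$. If $T(\gamma)$ has no hole, the next step is therefore as follows.

* If $\gamma>a-u$, the $a$-interval moves left by $d$, to $[b+\gamma-d,u+\gamma]$. The $c$-pair is reduced, with the cut at $u+\gamma=v+(\gamma-d)>a$. The result is $T(\gamma-d)$.
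* If $\gamma<a-u$, the $c$-interval moves left by $b+\gamma$, to $[a-u-\gamma,a-u]$. The $a$-pair is reduced, with the cut at $a>u+\gamma$. The result is
$$
[0,a-b-\gamma]\leftrightarrow[b+\gamma,a],\quad
[0,b]\leftrightarrow[a-b,a],\quad
[u,u+\gamma]\leftrightarrow[a-u-\gamma,a-u],
$$
which is $S(a-b-\gamma,b,\gamma,u)$.

Genericity excludes $c-jd=a-u$ for integers $j$. So, unless a hole stops it, the induction runs

$$
S\xrightarrow{\ a\ }T(c)\xrightarrow{\ c\ }T(c-d)\xrightarrow{\ c\ }\cdots\xrightarrow{\ c\ }T(c')\xrightarrow{\ a\ }S(a-b-c',b,c',u),
$$

where each arrow is labelled by the pair it reduces. These $k+2$ steps form at most three generalized iterations. ∎

The parameters in (2) span the same $\mathbb Q$-vector space as $a,b,c,u$. The new system is therefore generic, and the theorem applies again if it has no hole.

## 3. Complement: induction by steps only

### An example

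The first seven steps from $S(35,21,1,23)$ are as follows.

| step | pair reduced | $B$ | $a$-pair | $b$-pair | $c$-pair |
|---|---|---|---|---|---|
| 0 | | 57 | [0,35], [22,57] | [0,21], [36,57] | [23,24], [33,34] |
| 1 | $a$ | 35 | [0,13], [22,35] | [0,21], [14,35] | [23,24], [33,34] |
| 2 | $b$ | 34 | [0,13], [8,21] | [0,20], [14,34] | [23,24], [33,34] |
| 3 | $b$ | 24 | [0,13], [8,21] | [0,10], [14,24] | [23,24], [19,20] |
| 4 | $b$ | 21 | [0,13], [8,21] | [0,7], [14,21] | [9,10], [19,20] |
| 5 | $a$ | 20 | [0,12], [8,20] | [0,7], [6,13] | [9,10], [19,20] |
| 6 | $a$ | 13 | [0,5], [8,13] | [0,7], [6,13] | [9,10], [11,12] |
| 7 | $b$ | 12 | [0,5], [2,7] | [0,6], [6,12] | [9,10], [11,12] |

None of the systems in rows 1–7 is symmetric or has a hole, and step 7 begins a fourth generalized iteration. The same holds for all sufficiently close generic parameters.

This example belongs to Case 7 of [4]. From row 4, the proof there transmits *both* $c$-intervals and the right $b$-interval along the $a$-pair, and arrives at a symmetric system on $[0,13]$. It thus transmits $[9,10]$, which does not touch the end of the support.

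### Proof of Theorem 2, part 1

For $u<b+c$, Section 2 uses only steps. So let $u>b+c$.

Keep $c$ fixed. For $0<x,y<a+b$, let $E(a,b,x,y)$ be the system whose $a$-pair and $b$-pair are as in (1) and whose $c$-pair is $[x,x+c]\leftrightarrow[y,y+c]$. Here we assume neither $a>b$ nor $x<y$. Define the *defect* $m$ by

$$x+y=a+b+m(b+c). \tag{3}$$

The system is symmetric, and then of the form (1), exactly when $m=0$. The first step from $S$ gives $E(a-b-c,b,u,v)$, which has defect $1$.

Now take any $E(a,b,x,y)$ with integer defect $m\ge1$ and with $a,b,c,x$ independent over $\mathbb Q$. Since $x,y<a+b$, equation (3) gives $x,y>b+c$. So both $c$-intervals lie in $[b+c,B]$. Unless a hole intervenes, the next steps form one of the following two *rounds*.

* **$a>b$.** The first step moves the right $b$-interval to $[a-b,a]$. Let $j\le2$ be the number of $c$-intervals ending to the right of $a$. The cut reaches these in turn. Each is transmitted along the $a$-pair by $b+c$, after which it ends to the left of $a$. The last reduction cuts at $a$. The result is a system $E(a-b-c,b,x',y')$ with $x'+y'=x+y-j(b+c)$. Its defect is $m+1-j\ge0$.

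* **$b>a$.** By (3), $m(b+c)<a+b<2b$, so $m=1$. The right $a$-interval and both $c$-intervals lie in the right $b$-interval and end to the right of $b$. Three steps transmit them along the $b$-pair by $a+c$, and the last reduction cuts at $b$. The result is $E(a,\,b-a-c,\,x-a-c,\,y-a-c)$, again of defect $1$.

Both rounds preserve rational independence, which excludes ties in the comparisons above. Each round shortens the support by more than the fixed number $c$. After finitely many rounds we must therefore meet a hole or reach defect $0$. ∎

### Proof of Theorem 2, part 2

Fix $p,c>0$. For $b>p$ and $q>0$ put

$$F(b,q)=E(p+q+c,\ b,\ b+c+p,\ b+c+q).$$

This system has defect $1$. For rationally independent $p,q,b,c$, the two rounds give

$$
F(b,\,q+b+c)\xrightarrow{\ a\ }F(b,q),\qquad
F(b+p+q+2c,\,q)\xrightarrow{\ b\ }F(b,q). \tag{4}
$$

In the first of these $j=1$, because the starting system has $x+c-a=-q<0$ and $y+c-a=b+c-p>0$. All the reductions are defined, since the final lengths are positive. Moreover, $F(b,q)$ is the result of one step from $S(p+q+b+2c,\,b,\,c,\,b+c+p)$.

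Choose rationally independent positive $p,q,b,c$ with $b>p+q+2c$. The $b$-intervals of $F(b,q)$ then cover its support. Follow the two arrows in (4) backwards, alternately, $N$ times in all. Then go back one more step, to a generic system $S$ of the form (1).

A transmission does not change the union of the intervals. Undoing a reduction only lengthens intervals, and it covers the restored part of the support. Since the last system of the chain has no hole, none of the earlier ones has a hole.

No system of the chain after $S$ is symmetric. At the beginning and end of each round the defect is $1$. Inside a round, either the $a$-pair or the $b$-pair has an interval starting at $0$ but none reaching the right end of the support.

The $N$ rounds reduce the $a$-pair and the $b$-pair alternately. Hence at least $N$ generalized iterations are needed, and $N$ is arbitrary. ∎

## References

[1] A. Avila, P. Hubert, A. Skripchenko, *On the Hausdorff dimension of the Rauzy gasket*, Bull. Soc. Math. France **144** (2016), 539–568; arXiv:1311.5361.

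[2] I. A. Dynnikov, *Interval identification systems and plane sections of 3-periodic surfaces*, Proc. Steklov Inst. Math. **263** (2008), 65–77.

[3] I. Dynnikov, B. Wiest, *On the complexity of braids*, J. Eur. Math. Soc. **9** (2007), 801–840.

[4] A. Skripchenko, *Symmetric interval identification systems of order three*, Discrete Contin. Dyn. Syst. **32** (2012), 643–656; arXiv:1010.1820.

[5] A. Skripchenko, *On connectedness of chaotic sections of some 3-periodic surfaces*, arXiv:1112.5870.
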